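# Cutoff AdS₃ and the $T\bar T$ stress tensor to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the stress tensor of a $T\bar T$ deformed CFT on the plane, to all orders in the coupling and at finite central charge, and obtain all of its $n$-point functions in closed form. The operator is a normal ordered version of the Brown–York tensor of AdS₃ with a radial cutoff. We show that it is conserved, commutes at spacelike separation and obeys the $T\bar T$ trace relation, and that these properties determine it up to improvement terms. Its two-point spectral function is a convergent series containing every order of the bulk loop expansion. The same construction gives the correlators of deformed primary operators.

## 1. Introduction

McGough, Mezei and Verlinde [1] proposed that pure AdS₃ gravity inside a Dirichlet wall is a CFT deformed by $T\bar T$ [2,3,4], with coupling $\lambda=4G/\pi$. Kraus, Liu and Marolf [5] tested this with stress tensor correlators. They computed two-point functions at order $\lambda^2$ and three-point functions at order $\lambda$, and matched the leading large-$c$ terms to classical gravity. They left open whether all stress tensor correlators can be computed in perturbation theory, whether the answers are unambiguous, and what happens at loop level in the bulk.

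The large-$c$ limit is by now well understood [6,7,8]. At finite $c$, the stress tensor and its correlators are known at the first few orders in $\lambda$ [9,10,11]. In the bulk, the two-point function has been computed through two loops [12]. It requires an improvement counterterm, and this pattern is expected to continue [13]. For primary operators there is an all-orders renormalization group equation [14], together with resummed leading logarithms [14,15,16] and two-point functions from gravitational and worldsheet formulations [17,18,19]. We know of no all-orders solution for stress tensor correlators at finite $c$.

Here we give one. On the metric $ds^2=-dx^+dx^-$, the Wightman functions are

$$\Big\langle \prod_{i=1}^n T_{a_ib_i}(x_i)\Big\rangle={\cal S}\Big\{\prod_{i=1}^n D^{(i)}_{a_ib_i}\;e^{\frac{c}{24}(W+\bar W)}\Big\},\tag{1.1}$$

$$D_{++}=-\frac{\partial_+}{\alpha},\qquad D_{--}=-\frac{\partial_-}{\bar\alpha},\qquad D_{+-}=\pi\lambda\,\frac{\partial_+\partial_-}{\alpha\bar\alpha}.$$

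The function $W(x_i^+,\alpha_i)$ is given in (4.10) and does not depend on $c$. The function $\bar W$ is $W(x_i^-,\bar\alpha_i)$. The expression in braces is a power series in the auxiliary variables $\alpha_i,\bar\alpha_i$. The symbol ${\cal S}$ instructs us to move these to the left and substitute

$$\alpha_i\to\pi\lambda\,\frac{\partial}{\partial x_i^-},\qquad \bar\alpha_i\to\pi\lambda\,\frac{\partial}{\partial x_i^+}.\tag{1.2}$$

No integrals remain at any order.

We derive (1.1) from an explicit operator, which we prove has the defining properties of the deformed stress tensor. We also prove that any other operator with these properties, acting on the space of boundary graviton states, differs from ours by an improvement

$$\delta T_{\pm\pm}=-\partial_\pm^2Y,\qquad \delta T_{+-}=\partial_+\partial_-Y,\tag{1.3}$$

with $Y$ a local scalar. This settles the first two questions of [5]. It also determines the loop corrections in any quantization of the bulk theory that has the same properties. For the two-point function we sum the series in momentum space. The result reproduces the power law terms of the two-loop calculation [12], and we discuss one coefficient on which we differ.

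Several ingredients are borrowed. The description of the deformation by field-dependent coordinates is due to [20,21]. It was applied to the bulk in [8] and to quantum operators in [16,17,22], and the related half-line integrals of the stress tensor appear in [14]. The function $W$ is a version of Mandelstam's anomaly factor for light-cone string diagrams [23], which was used in [24] for vertex operators in a non-critical string description of $T\bar T$. What we add is a normal ordering that makes the change of coordinates finite to all orders, the resulting stress tensor and its correlators, and the proofs of locality, the trace relation and uniqueness.

All operator statements below concern formal power series in $\lambda$. We make no claim about a nonperturbative completion.

## 2. The $T\bar T$ deformation

We use the normalizations of [5], continued to Lorentzian signature by $(z,\bar z)=(x^+,-x^-)$. The undeformed theory is a unitary CFT whose stress tensors $T(x^+)$ and $\bar T(x^-)$ have the standard OPE with central charge $c$. The null momenta are $P=-\frac1{2\pi}\int T$ and $\bar P=-\frac1{2\pi}\int\bar T$. Wightman functions are analytic when the imaginary parts of the coordinates increase from left to right.

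Conservation reads

$$\partial_-T_{++}+\partial_+T_{+-}=0,\qquad \partial_+T_{--}+\partial_-T_{+-}=0.\tag{2.1}$$

The operator $T\bar T$ is defined, up to derivatives, by the short distance expansion of [2]

$${\cal O}(x,\epsilon)=T_{++}(x+\epsilon)T_{--}(x)-T_{+-}(x+\epsilon)T_{+-}(x).\tag{2.2}$$

As in [5,12], we characterize the deformation by the trace relation $T^i_i=-4\pi\lambda\, T\bar T$, that is,

$$\pi\lambda\,{\cal O}(x,\epsilon)=T_{+-}(x)+\text{derivatives of local operators}.\tag{2.3}$$

By a *deformed stress tensor* we mean a power series $T_{ij}=\sum_n\lambda^nT^{(n)}_{ij}$ of Hermitian fields on the CFT Hilbert space with the following properties.

- **(i)** It is conserved and Poincaré covariant. $T^{(0)}_{ij}$ is the CFT stress tensor, and $T^{(n)}_{ij}$ has dimension $2n+2$ up to logarithms.
- **(ii)** Its components commute at spacelike separation.
- **(iii)** In matrix elements, $T_{++}\to T(x^+)$ as $x^-\to-\infty$, and $T_{--}\to\bar T(x^-)$ as $x^+\to-\infty$.
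- **(iv)** It obeys (2.3), with derivative terms that integrate to zero over spacetime.

Condition (iii) identifies CFT states with incoming states, which removes the freedom to conjugate by a unitary operator.

## 3. AdS₃ gravity with a radial cutoff

We first put the known classical solution [8] in a form that can be quantized. With unit AdS radius, the Bañados metrics are

$$ds^2=\frac{dZ^2}{Z^2}-\frac{(d\sigma^++4GZ^2\,\bar T\,d\sigma^-)(d\sigma^-+4GZ^2\,T\,d\sigma^+)}{Z^2},\tag{3.1}$$

with arbitrary functions $T(\sigma^+)$ and $\bar T(\sigma^-)$. Set $\pi\lambda=4G$. The metric induced on the wall $Z=1$ is $-dx^+dx^-$, where

$$x^+=\sigma^++\pi\lambda\int_{-\infty}^{\sigma^-}\bar T,\qquad x^-=\sigma^-+\pi\lambda\int_{-\infty}^{\sigma^+}T.\tag{3.2}$$

The Jacobian of this map is $J=1-\pi^2\lambda^2T\bar T$, and the extrinsic curvature of the wall is $-J\,d\sigma^+d\sigma^-$. The Brown–York tensor $\frac1{4G}(K_{ij}-Kg_{ij}+g_{ij})$ is then

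$$T_{++}=\frac TJ,\qquad T_{--}=\frac{\bar T}J,\qquad T_{+-}=\pi\lambda\,\frac{T\bar T}J.\tag{3.3}$$

Each component has the form $A(\sigma^+)\bar A(\sigma^-)/J=\int d^2\sigma\,A\bar A\,\delta^2(x-x(\sigma))$. Taylor expanding the delta function gives

$$\frac{A\bar A}{J}={\cal S}\Big\{A(x^+)\,e^{-\alpha\int_{-\infty}^{x^+}T}\;\bar A(x^-)\,e^{-\bar\alpha\int_{-\infty}^{x^-}\bar T}\Big\}.\tag{3.4}$$

Inside the braces the two chiralities have decoupled. Quantization therefore reduces to a problem in the undeformed chiral theory: defining the exponential of a half-line integral of $T$.

## 4. Dressed operators in the CFT

In this section $x$ denotes a single chiral coordinate, and we work with power series in the $\alpha$'s.

### 4.1. Normal ordering

Let $g(y)=y+O(\alpha)$ be holomorphic near a horizontal line. Write $g=e^{v\partial}y$ and define

$$R(g)=\exp\Big(\frac1{2\pi i}\int dy\,v(y)T(y)\Big),\tag{4.1}$$

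with the integral along that line. The Virasoro algebra gives

$$R(g)\,O(y)\,R(g)^{-1}=g\circ O(y),\qquad R(g_1)R(g_2)\propto R(g_1\circ g_2),\tag{4.2}$$

where $g\circ O$ is the usual conformal transform and the proportionality factor is a number.

Our vector fields grow logarithmically. They belong to the class with $\partial^kv=O(|y|^{\delta-k})$ for every $\delta>0$. Such a $v$ splits into parts holomorphic above and below the contour, whose charges annihilate $|0\rangle$ and $\langle0|$ respectively. Splitting and commutators preserve the class, and the central term converges on it. Correlators of the charges thus reduce to finitely many convergent integrals. They are the $\Lambda\to\infty$ limits of correlators with $v$ replaced by $ve^{-y^2/\Lambda^2}$, so the products below are well defined in the CFT Hilbert space.

Now let $g$ be the inverse of

$$\rho_0(u)=u+\alpha\log\mu(u-x),\tag{4.3}$$

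where $\mu$ is a renormalization scale and the cut runs to the left. Let $R_+$ and $R_-$ denote $R(g)$ with the contour above and below $x$. They obey $R_+|0\rangle=|0\rangle$ and $\langle0|R_-=\langle0|$. For any local operator $O$ we define

$$O_\alpha(x)=R_-^{-1}\,O(x)\,R_+,\qquad U_\alpha(x)=R_-^{-1}R_+.\tag{4.4}$$

The contours avoid $x$, so there are no divergences. At first order the discontinuity of the logarithm gives $U_\alpha=1-\alpha\int_{-\infty}^xT+\dots$, and (4.4) is a normal ordered form of the exponential in (3.4). For real $\alpha$ we have $R_+^\dagger=R_-^{-1}$, so the coefficients of $O_\alpha$ are Hermitian if $O$ is.

We need three further properties.

*Dependence on $\mu$.* Rescaling $\mu$ adds a constant to $\rho_0$, which multiplies $R_\pm$ on the right by a translation. No numerical factor arises, since translations fix the vacuum. Hence

$$\mu\,\partial_\mu O_\alpha=\alpha\,\partial_xO_\alpha.\tag{4.5}$$

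*Derivatives.* We have $\partial_xO_\alpha=[\frac1{2\pi i}\int T,\,O_\alpha]$, and

$$R_\pm\Big(\int T\Big)R_\pm^{-1}=\int\frac{du}{\rho_0'(u)}\Big(T(u)-\frac c{12}\{\rho_0,u\}\Big).$$

At each order the Schwarzian term is a rational function that falls off as $u^{-3}$ and has its only pole at $x$, so it integrates to zero. The two contours combine into a circle around $x$. Since $1/\rho_0'=1-\alpha/(u-x+\alpha)$, we get

$$\partial_xO_\alpha=\Big(\partial O-\alpha\sum_{m\ge0}(-\alpha)^mL_{-m-2}O\Big)_\alpha.\tag{4.6}$$

In particular,

$$\partial_xU_\alpha=-\alpha\,{\cal T}_\alpha,\qquad {\cal T}(x)\equiv T(x-\alpha).\tag{4.7}$$

*Large $|x|$.* In a matrix element of $O_\alpha(x)$, the factors $R_\pm$ transform the other insertions by $g$. If $O$ is a nontrivial Virasoro descendant of the identity, the matrix element therefore falls off at least as $|x|^{-4}$, up to logarithms. At fixed $y$, the two branches of $g$ approach the same translation as $x\to-\infty$, and translations differing by $2\pi i\alpha$ as $x\to+\infty$. So $U_\alpha\to1$ in the first limit and $U_\alpha\to e^{2\pi\alpha P}$ in the second.

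### 4.2. Correlation functions

Take ${\rm Im}\,x_1<\dots<{\rm Im}\,x_n$ and introduce the Mandelstam map

$$\rho(w)=w+\sum_j\alpha_j\log\mu(w-w_j),\qquad H_i(w)=\sum_{j\ne i}\alpha_j\log\mu(w-w_j).\tag{4.8}$$

Define $w_i$ and $\zeta_i$, both equal to $x_i+O(\alpha)$, by iterating

$$w_i=\zeta_i+\frac{\alpha_i}{1+H_i'(\zeta_i)},\qquad x_i=\zeta_i+\alpha_i+H_i(\zeta_i)-\alpha_i\log\big(1+H_i'(\zeta_i)\big).\tag{4.9}$$

The first equation says that $\rho'(\zeta_i)=0$. The second says that $\rho(\zeta_i)-x_i$ is independent of the positions. Set

$$N_i=\frac{x_i-w_i-H_i(w_i)}{\alpha_i},\qquad W=-\sum_i\Big[N_i+\tfrac12\log\big(-\alpha_i\,\rho''(\zeta_i)\big)\Big].\tag{4.10}$$

By (4.9), these are analytic near $\alpha_j=0$. We will show that

$$\Big\langle\prod_i(O_i)_{\alpha_i}(x_i)\Big\rangle=e^{cW/24}\,\Big\langle\prod_i\phi_i\circ O_i(x_i)\Big\rangle_{\rm CFT}.\tag{4.11}$$

Here $\phi_i=\rho^{-1}\circ\rho_i$, and $\rho_i$ is (4.3) with parameters $(x_i,\alpha_i)$.

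First we show that $\phi_i$ is holomorphic across the whole horizontal line through $x_i$. Write $\phi_i(u)=w_i+(u-x_i)e^{\psi_i(u)}$, treating the $w_i$ as unknown for the moment. The equation $\rho\circ\phi_i=\rho_i$ becomes

$$w_i-x_i+(u-x_i)\big(e^{\psi_i}-1\big)=-\alpha_i\psi_i-H_i(\phi_i).\tag{4.12}$$

At each order the right side is known from lower orders and is holomorphic near the line. Its value at $u=x_i$ determines $w_i$, and dividing the remainder by $u-x_i$ determines a holomorphic $\psi_i$.

The map $\phi_i$ sends the zero $x_i-\alpha_i$ of $\rho_i'$ to a zero $\zeta_i$ of $\rho'$. Evaluating (4.12) there gives (4.9), so these $w_i$ are the ones defined above. Evaluating it at $u=x_i$ gives $\psi_i(x_i)=N_i$, so that

$$\phi_i(x_i)=w_i,\qquad \phi_i'(x_i)=e^{N_i}.\tag{4.13}$$

Next, insert $1=R(\rho^{-1})^{-1}R(\rho^{-1})$ between each pair of neighboring operators. We may also insert a single factor at each end, since $\rho^{-1}$ is holomorphic in the outer half-planes and those factors fix the vacuum. By (4.2), the $i$th operator becomes a number times $R(\phi_i)\,O_i\,R(\phi_i)^{-1}$. Because $\phi_i$ is the same holomorphic function on both contours, this is a number times $\phi_i\circ O_i$. The numbers do not depend on the $O_i$. This proves (4.11) with prefactor $\langle\prod_iU_{\alpha_i}\rangle$.

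It remains to compute this prefactor. Let $\delta=\partial/\partial x_k$. Using the contour form of (4.7) and $\langle\phi\circ T\rangle=\frac c{12}\{\phi,u\}$, we find

$$\delta\log\Big\langle\prod_iU_{\alpha_i}\Big\rangle=\frac c{12}\oint\frac{du}{2\pi i}\frac{\{\phi_k,u\}}{\rho_k'(u)}=-\frac c{12}\oint\frac{dw}{2\pi i}\frac{\{\rho,w\}}{\rho'(w)}.$$

The second step uses the chain rule for the Schwarzian and $\oint\{\rho_k,u\}/\rho_k'=0$. The last integral is analytic in the $\alpha_j$, so we may take them to be small nonzero numbers. The contour then encloses $w_k$ and $\zeta_k$. Expand

$$\rho'=As\,(1+ps+qs^2+\dots),\qquad s=w-\zeta_k.$$

The residue at $w_k$ is $1/(2\alpha_k)$, and the residue at $\zeta_k$ is $(3q-2p^2)/(2A)$. Thus

$$\delta\log\Big\langle\prod_iU_{\alpha_i}\Big\rangle=\frac c{24}\Big(\frac{2p^2-3q}A-\frac1{\alpha_k}\Big).\tag{4.14}$$

To compare with $\delta W$, consider $V=-\delta\rho/\rho'$, with $\delta\rho$ taken at fixed $w$. This function is rational, vanishes at infinity and obeys $V(w_i)=\delta w_i$. Since $\delta\rho(\zeta_i)=\delta_{ik}$, its only pole is at $\zeta_k$, and so $V=-1/(As)$. Expanding $(\delta+V\partial)\rho=0$ near $w_i$ and $\zeta_i$ gives

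$$\delta N_i=\frac{\delta_{ik}}{\alpha_k}+V'(w_i),\qquad \delta\log\rho''(\zeta_i)=-2V'(\zeta_i)\quad(i\ne k).$$

Near $\zeta_k$ we have $\delta\rho=1+ps+qs^2+\dots$, which gives $\delta\zeta_k=-p/A$ and $\delta A=2q-2p^2$. Therefore

$$\delta W=-\frac1{\alpha_k}+\frac{p^2-q}A+\sum_{i\ne k}V'(\zeta_i)-\sum_iV'(w_i).$$

The two sums are the residues of $V'\rho''/\rho'$ away from $\zeta_k$. They add up to minus the residue at $\zeta_k$, that is, to $(p^2-2q)/A$. Hence $\frac c{24}\delta W$ equals (4.14). An integration constant is excluded by dimensional analysis, since the $\alpha_i$ are lengths and $\mu$ enters only through logarithms. This completes the proof of (4.11).

At each order, (4.11) is a finite sum of CFT correlators multiplied by powers and logarithms of the $x_{ij}$. It therefore has distributional boundary values at real points.

## 5. The deformed stress tensor

### 5.1. Definition and conservation

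We dress a local CFT operator in both chiralities and set

$$[O](x)={\cal S}\big\{O_{\alpha,\bar\alpha}(x^+,x^-)\big\}.\tag{5.1}$$

Guided by (3.3) and (4.7), we define

$$T_{++}=[{\cal T}],\qquad T_{--}=[\bar{\cal T}],\qquad T_{+-}=\pi\lambda\,[{\cal T}\bar{\cal T}].\tag{5.2}$$

Formula (1.1) follows at once from (4.7) and (4.11). So does conservation:

$$\partial_-T_{++}={\cal S}\{{\cal T}_\alpha\,\partial_-\bar U_{\bar\alpha}\}=-{\cal S}\{\bar\alpha\,{\cal T}_\alpha\bar{\cal T}_{\bar\alpha}\}=-\partial_+T_{+-},$$

and likewise for the other component.

A boost rescales $\alpha$ in the same way as $\partial_-$, and it rescales the left and right copies of $\mu$ oppositely. By (4.5), the logarithmic derivative with respect to either copy acts on $[O]$ as $\pi\lambda\,\partial_+\partial_-$. The two effects cancel, so $[O]$ is Lorentz covariant. Rescaling both copies together gives

$$\mu\frac{d}{d\mu}[O]=2\pi\lambda\,\partial_+\partial_-[O].\tag{5.3}$$

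This is an operator form of Cardy's equation [14]. For the stress tensor it is the improvement (1.3) with $Y=2\pi\lambda T_{+-}$.

The limits of $U_\alpha$ found in section 4.1 give (iii). They also give $T_{++}\to T(x^++2\pi^2\lambda\bar P)$ as $x^-\to+\infty$, which is the familiar time shift of $T\bar T$ scattering [20]. We have now established (i) and (iii).

### 5.2. Microcausality

Consider two adjacent operators in (4.11) at real points $x_1>x_2$. Exchanging them changes only the branch of $\log\mu(w-w_1)$ in $H_2$, which decreases $H_2$ by $2\pi i\alpha_1$. With $u-x_2$ as the local variable, (4.9), (4.10) and (4.12) depend on $x_2$ and the constant part of $H_2$ only through their difference. The exchange is therefore compensated by the shift $x_2\to x_2-2\pi i\alpha_1$.

Now take spacelike separated points with $x_1^+>x_2^+$ and $x_1^-<x_2^-$. The undeformed bosonic operators commute there. Applying the previous observation to both chiralities gives

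$$(O_1)_{\alpha_1\bar\alpha_1}(O_2)_{\alpha_2\bar\alpha_2}=\exp\Big(-2\pi i\alpha_1\frac{\partial}{\partial x_2^+}+2\pi i\bar\alpha_2\frac{\partial}{\partial x_1^-}\Big)(O_2)_{\alpha_2\bar\alpha_2}(O_1)_{\alpha_1\bar\alpha_1}.\tag{5.4}$$

The exponent vanishes under the substitution (1.2). Hence $[O_1](x_1)$ and $[O_2](x_2)$ commute, which proves (ii).

### 5.3. Trace relation

We first show that dressed chiral operators close under the OPE:

$$A_{\alpha_1}(x+\epsilon)\,B_{\alpha_2}(x)=(A*B)_{\alpha}(x),\qquad \alpha=\alpha_1+\alpha_2.\tag{5.5}$$

Here $A*B$ is a series of local operators whose coefficients depend on $\epsilon$ and are power series in $\alpha_1$ and $\alpha$.

Insert the left side in a correlator with distant undressed operators. By (4.11), these spectators are transformed by $\rho^{-1}$, where $\rho$ is the two-point map. Write $\rho^{-1}=\chi\circ\rho_0^{-1}$. For $|u-x|>|\epsilon|$, the difference $\rho-\rho_0$ is a series in negative powers of $u-x$, and by iteration so is $\chi(u)-u$. Deforming contours, we can trade the action of $\chi$ on the spectators for an exponential of the $L_{-m}$, $m\ge2$, acting on the ordinary OPE of $\phi_1\circ A$ with $\phi_2\circ B$. The spectators are then transformed by $\rho_0^{-1}$ alone, which is the statement (5.5).

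Now apply this to (2.2). In the variables $(x,\epsilon)$, the substitution (1.2) sends $\alpha_1\to\pi\lambda\,\partial/\partial\epsilon^-$ and $\alpha\to\pi\lambda\,\partial/\partial x^-$. Write $\simeq$ for equality modulo multiples of $\alpha$ and operators of the form $\partial O$, and similarly for right movers. By (4.6), such terms contribute only $x$-derivatives of the local operators (5.1).

We have ${\cal O}={\cal S}\{(F\bar F-\pi^2\lambda^2K\bar K)_{\alpha,\bar\alpha}\}$, with

$$F={\cal T}*1,\qquad \bar F=1*\bar{\cal T},\qquad K={\cal T}*{\cal T},\qquad \bar K=\bar{\cal T}*\bar{\cal T}.$$

At $\alpha_1=\alpha=0$ we have $F=T(x+\epsilon)\simeq T$. So we may write

$$F\simeq T+\alpha_1F_1,\qquad \bar F\simeq\bar T+\bar\alpha_1\bar F_1,$$

where the leading terms are independent of $\epsilon$. Apply (4.7) to the second operator in $F$, on which the derivative is $\partial_x-\partial_\epsilon$, and to the first operator in $\bar F$. This gives

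$$K\simeq-\frac{\partial F_1}{\partial\epsilon^+},\qquad \bar K\simeq-\frac{\partial\bar F_1}{\partial\epsilon^-}.$$

Under ${\cal S}$, the cross term $\alpha_1F_1\bar T$ vanishes, because nothing in it depends on $\epsilon^-$. The other cross term vanishes in the same way. The term $\alpha_1\bar\alpha_1F_1\bar F_1$ becomes $\pi^2\lambda^2K\bar K$ and cancels. What is left is $[T\bar T]$, which differs from $[{\cal T}\bar{\cal T}]=T_{+-}/\pi\lambda$ by derivatives.

This is (2.3). The derivative terms integrate to zero by (4.7) and the falloff found in section 4.1, so (iv) holds.

### 5.4. Uniqueness

Consider an improvement (1.3) with $Y=\sum_{n\ge2}\lambda^n[Y_n]$, where $Y_n$ is a descendant of the identity with weights $(n,n)$. It clearly preserves (i)–(iii). It also preserves (iv), because for any conserved $S_{ij}$,

$$\delta T_{++}(x+\epsilon)S_{--}(x)-\delta T_{+-}(x+\epsilon)S_{+-}(x)=-\partial_+\big(\partial_+Y\,S_{--}\big)-\partial_-\big(\partial_+Y\,S_{+-}\big),$$

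and similarly with the two factors interchanged.

We now show that there is no other freedom on the vacuum sector, the space generated from $|0\rangle$ by $T$ and $\bar T$. Suppose a deformed stress tensor on this space agrees with an improved version of (5.2) below order $\lambda^n$. Let $\Delta_{ij}$ be the difference at order $\lambda^n$, and set $X=\Delta_{+-}$. At spacelike separation, (ii) gives

$$[\Delta_{ij}(x),T^{(0)}_{kl}(y)]+[T^{(0)}_{ij}(x),\Delta_{kl}(y)]=0.\tag{5.6}$$

Since $T^{(0)}_{+-}=0$, the field $X(x)$ commutes with $T(y^+)$ for $y^+\ne x^+$, and with $\bar T(y^-)$ for $y^-\ne x^-$. Its correlators with $T$ and $\bar T$ are then rational, and the state-operator correspondence identifies it with a local operator in the vacuum module. By (i), its weights are $(n+1,n+1)$. Conservation and (iii) fix the other components:

$$\Delta_{++}=-\int_{-\infty}^{x^-}\partial_+X,\qquad \Delta_{--}=-\int_{-\infty}^{x^+}\partial_-X.\tag{5.7}$$

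Define ${\cal D}$ by $[T(y^+),\int dx^+X]=2\pi i\,{\cal D}X(y^+)$, and define $\bar{\cal D}$ similarly. Explicitly,

$${\cal D}=\sum_{m\ge-1}\frac{(-\partial)^{m+1}}{(m+1)!}\,L_m.$$

This operator annihilates derivatives. On a quasiprimary $Q$ of weight $n+1$ it gives ${\cal D}Q=-n\,\partial Q+\partial^3(\dots)$. By unitarity, each level is the direct sum of quasiprimaries and derivatives, and $\partial$ is injective at positive level. So ${\cal D}$ is injective on these quasiprimaries.

Decompose

$$X=X_0+\partial X_1+\bar\partial X_2+\partial\bar\partial\,Y_n,$$

where $X_0$ is quasiprimary in both chiralities, $X_1$ is right quasiprimary and $X_2$ is left quasiprimary.

The two tensors give the same $\lambda{\cal O}$ through order $\lambda^n$, so (iv) implies $\int d^2x\,X=0$. Then ${\cal D}\bar{\cal D}X_0=0$, and hence $X_0=0$.

Next take $(ij,kl)=(++,--)$ in (5.6), with $x^+<y^+$ and $x^->y^-$. Using (5.7), we obtain $\partial\bar{\cal D}X=\bar\partial{\cal D}X$, or

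$$\partial^2\bar{\cal D}X_1=\bar\partial^2{\cal D}X_2.$$

Thus $\partial^2\bar\partial X_1$ lies in the image of $\bar\partial^2$. Since $X_1$ is right quasiprimary, this forces $X_1=0$. In the same way $X_2=0$.

We conclude that $X=\partial\bar\partial Y_n$. By (5.7), the improvement with $Y=\lambda^n[Y_n]$ removes all of $\Delta_{ij}$, and induction on $n$ finishes the proof. The first ambiguity is $Y_2\propto T\bar T$, which at leading order is a change of $\mu$.

## 6. Correlators in cutoff AdS

The operator (5.2) is a quantization of the Brown–York tensor (3.3), and the vacuum sector is the space of boundary graviton states. By section 5.4, every quantization of the cutoff theory that obeys (i)–(iv) has the correlators (1.1), up to improvement. We do not prove that any particular regularization of bulk Feynman diagrams obeys these conditions.

### 6.1. The loop expansion

The bulk expansion is in $1/c$ at fixed $\lambda c$, with $L$ loops contributing at order $c^{1-L}$. A term of order $\lambda^N$ in an $n$-point function contains at most $N+n$ factors of $T$ or $\bar T$. Every connected CFT correlator of these is linear in $c$ and uses at least two of them. A term $c^C\lambda^N$ therefore has $2C\le N+n$. Since $L=N+1-C$, this means

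$$N\le n-2+2L.\tag{6.1}$$

So each loop order is a polynomial in $\lambda c$. The case $L=0$ was found in [6].

The terms saturating (6.1) come from the quadratic part of $W$,

$$W=-2\sum_{i<j}\frac{\alpha_i\alpha_j}{x_{ij}^2}+O(\alpha^3).\tag{6.2}$$

An improvement carries at least one extra power of $\lambda$ for a given number of stress tensors. It cannot change these terms as long as its coefficients, in a basis of monomials in $T$, $\bar T$ and their derivatives, stay finite at large $c$.

As a check, inserting (6.2) in (1.1) gives, at order $\lambda$,

$$\langle T_{z\bar z}T_{zz}T_{\bar z\bar z}\rangle=-\frac{\pi\lambda c^2}{4\,z_{12}^4\bar z_{13}^4},\qquad \langle T_{zz}T_{\bar z\bar z}T_{\bar z\bar z}\rangle=-\frac{\pi\lambda c^2}{3\,z_{12}^3\bar z_{23}^5}+(2\leftrightarrow3).$$

These are the tree level results of [5].

### 6.2. Two-point function

Translation invariance allows us to set $\alpha_1=-\alpha_2=\alpha$. Write $w_{12}=r(1+\xi)^2$ with $\xi=\alpha/r$. Then (4.9) is solved by

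$$w_1-\zeta_1=\zeta_2-w_2=\alpha(1+\xi),\qquad x_{12}=r-\frac{\alpha^2}r+2\alpha-2\alpha\log(i\mu r).\tag{6.3}$$

At both points, $N_i=2\log(1+\xi)-\xi$ and $-\alpha_i\rho''(\zeta_i)=(1-\xi)/(1+\xi)$. Hence

$${\cal G}\equiv\langle U_\alpha U_{-\alpha}\rangle=\left[\frac{e^{2\xi}}{(1-\xi)(1+\xi)^3}\right]^{c/24},\qquad \langle{\cal T}_\alpha{\cal T}_{-\alpha}\rangle=\frac1{\alpha^2}\frac{d^2{\cal G}}{dx_{12}^2}.\tag{6.4}$$

Fourier transform with $e^{ikx^++i\bar kx^-}$. The result is supported on $k,\bar k>0$, and ${\cal S}$ simply sets $\alpha=-i\pi\lambda\bar k$. Define $\eta=\pi\lambda k\bar k$ and change variables to $t=ikr$. Then

$$\xi=\frac\eta t,\qquad e^{ikx_{12}}=\Big(\frac{ek}{\mu t}\Big)^{2\eta}e^{t-\eta\xi},\qquad d{\cal G}=-\frac{c\,\eta^2}{6t^3}\,\frac{1-\xi/2}{1-\xi^2}\,{\cal G}\,dt.$$

Integrate by parts once and use $\int\frac{dt}{2\pi i}\,e^tt^{-a}=1/\Gamma(a)$. The chiral transform of $\langle{\cal T}_\alpha{\cal T}_{-\alpha}\rangle$ is then $\frac{\pi c}6k^3(ek/\mu)^{2\eta}f(\eta)$, where

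$$f(\eta)=2\sum_{m\ge0}\frac{b_m\,\eta^m}{\Gamma(m+3+2\eta)},\qquad \sum_{m\ge0}b_m\xi^m=e^{-\eta\xi}\,\frac{1-\xi/2}{1-\xi^2}\,{\cal G}(\xi).\tag{6.5}$$

Multiplying the two chiralities gives the two-point function to all loop orders:

$$\int dx^+dx^-\,e^{ikx^++i\bar kx^-}\langle T_{+-}(x)T_{+-}(0)\rangle=\Big(\frac{\pi^2\lambda c}6\Big)^2(k\bar k)^3\Big(\frac{e^2k\bar k}{\mu^2}\Big)^{2\eta}f(\eta)^2.\tag{6.6}$$

Cauchy's estimate on $|\xi|=1/2$ bounds $b_m$ by a constant times $2^m$, locally uniformly in $\eta$. So $f$ is entire. The perturbation series for (6.6) converges at every momentum, and its sum is nonnegative for either sign of $\lambda$.

The exponent $2\eta$ is scheme independent, by (5.3). The function $f$ is not, since an improvement can multiply it by any power series in $\eta$ that starts with 1. Its highest powers of $c$ are unambiguous in the sense of section 6.1, and they sum to

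$$f\to\sum_{m\ge0}\frac{2\,(c\eta^2/12)^m}{m!\,(2m+2)!}={}_0F_2\Big(;\tfrac32,2;\frac{c\eta^2}{48}\Big).\tag{6.7}$$

In our scheme, the expansion with $\eta\sim1/c$ reads

$$\tfrac12\Gamma(3+2\eta)\,f=1+\Big(\frac{c\eta^2}{144}-\frac\eta6\Big)+\Big(\frac{c^2\eta^4}{103680}-\frac{c\eta^3}{108}-\frac{5\eta^2}{36}\Big)+O(c^{-3}),\tag{6.8}$$

which gives (6.6) through three loops.

### 6.3. Comparison with the two-loop calculation

Let $\nu=\pi\lambda/z\bar z$. Using conservation and transforming back to position space, we find through two loops

$$z^4\langle T_{zz}(x)T_{zz}(0)\rangle=\frac c2+\frac56c^2\nu^2+\Big(\frac{167}3-20\ln\mu^2z\bar z\Big)c^2\nu^3+\frac{35}{12}c^3\nu^4+\dots\tag{6.9}$$

The $\nu^2$ term is that of [5]. At three loops, the term saturating (6.1) is $\frac{245}{12}c^4\nu^6$.

Reference [12] places the wall at $r_c$, with $\pi\lambda=4Gr_c$ and $c=\frac3{2G}+1$. In these variables, (6.9) gives $10(3+4G)$ for the coefficient of $(r_c/z\bar z)^2$ and $2520\,G$ for that of $(r_c/z\bar z)^4$. Both agree with eq. (1.4) of [12].

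The constant in the cubic term depends on the definition of $\mu$. For the coefficient of the logarithm we obtain $-2880\,G$, whereas that equation has $+5760\,G$. We have not traced this difference, but two independent checks support our value.

First, one insertion of $-\lambda\int T\bar T$ in Euclidean perturbation theory multiplies the two-point function of a quasiprimary of weights $(h,h)$ by

$$1-8h^2\nu\ln\mu^2z\bar z,\tag{6.10}$$

up to non-logarithmic terms. The integral is evaluated in section 7.3 of [5]. For $T_{z\bar z}\propto T\bar T$ we have $h=2$, so the coefficient is $-32$. Conservation converts this to $-32\cdot\frac14\cdot\frac{5\cdot6}{3\cdot4}=-20$, as in (6.9).

Second, the quartic vertex of the boundary graviton action in [12] is $\lambda$ times the product of the free field stress tensors. The leading term of $T_{z\bar z}$ is proportional to $\partial\bar\partial$ of a free field bilinear with $h=1$. Applying $(\partial\bar\partial)^2$ to the corrected $h=1$ correlator again gives $-8\,(3\cdot4)^2/(2\cdot3)^2=-32$.

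An improvement changes only the constant in the $\nu^3$ term. The renormalization scale encountered in [12] is therefore present in every solution of (i)–(iv).

## 7. Scalar correlators

Sections 4 and 5.2 apply to any bosonic operator of the CFT. For scalar primaries of weights $(h_i,h_i)$, the operators $[O_i]$ are local with respect to each other and to the stress tensor. By (4.11) and (4.13),

$$\Big\langle\prod_i[O_i](x_i)\Big\rangle={\cal S}\Big\{e^{\frac c{24}(W+\bar W)+\sum_ih_i(N_i+\bar N_i)}\Big\langle\prod_iO_i(w_i,\bar w_i)\Big\rangle_{\rm CFT}\Big\}.\tag{7.1}$$

This includes all subleading logarithms and the full dependence on $c$.

For two points, the chiral factor reduces to $(ir)^{-2h}e^{-2h\xi}\,{\cal G}$. Using $dx_{12}=(1-\xi)^2dr$, the steps of section 6.2 give the Fourier transform

$$4\pi^2(k\bar k)^{2h-1}\Big(\frac{e^2k\bar k}{\mu^2}\Big)^{2\eta}\Big(\sum_{m\ge0}\frac{a_m\,\eta^m}{\Gamma(m+2h+2\eta)}\Big)^2,\qquad \sum_{m\ge0} a_m\xi^m=(1-\xi)^2e^{-(2h+\eta)\xi}\,{\cal G}.\tag{7.2}$$

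The $m=0$ term is the CFT answer with $h\to h+\eta$, the form found in [16,18,19]. In the two-point function, the other terms can be absorbed in a momentum dependent normalization of the operator, so the new information in (7.1) lies at $n\ge3$. As explained in [5], a bulk scalar with Dirichlet conditions on the wall requires additional double trace interactions, which (7.1) does not include.

## 8. Conclusion

The stress tensor of a $T\bar T$ deformed CFT on the plane exists to all orders in $\lambda$ as a local operator, and on the vacuum sector it is unique up to improvement. It is obtained by normal ordering the classical Brown–York tensor of cutoff AdS₃, and its correlators all follow from the single function $W$.

Two questions remain. One is whether some further principle, such as a consistent coupling to a curved boundary metric, selects the improvement terms. The other concerns finite $\lambda$. Our two-point spectral function converges, but we have not shown this for higher-point functions, and microcausality at each order does not imply locality of the sum at distances of order $\sqrt{|\lambda|}$.
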